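\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bV}{{\mathbf{V}}}
\newcommand{\bY}{{\mathbf{Y}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\df}{{\operatorname{def}}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\RTG}{R_\bT^\bG}
\newcommand{\RTH}{R_\bT^\bH}
\newcommand{\RLG}{R_\bL^\bG}
\let\eps=\epsilon
\let\veps=\varepsilon

\newtheorem{thm}{Theorem}[section]
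\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Toral defect groups and the height zero conjecture]
{Toral defect groups and\\ Brauer's height zero conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kessar and Malle that a block of a
finite group with abelian defect groups has only characters of height zero.
Like theirs, it starts from the reduction of Berger and Kn\"orr to quasi-simple
groups, but it requires no parametrisation of the blocks of groups of Lie type.
The main step is a uniform argument with Deligne--Lusztig characters, valid for
every block of a finite reductive group whose defect groups lie in a torus.
A count of points on Deligne--Lusztig varieties replaces the comparison of
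defect groups across Bonnaf\'e--Rouquier equivalences.
\end{abstract}

\maketitle

\section{Main results} \label{sec:main}

In 1955 Brauer \cite{Br55} conjectured that the character degrees in an
$\ell$-block of a finite group reveal whether its defect groups are abelian:
this should happen precisely when no character of the block has positive
height. Our subject is one half of that statement:
\begin{itemize}
\item[(HZC1)] In an $\ell$-block with abelian defect groups, all ordinary
 irreducible characters have height zero.
\end{itemize}
The purpose of this paper is to give a simpler proof of the following result
of Kessar and Malle \cite[Thm.~1.1]{KM}:

\begin{thm}   \label{thm:main}
 Assertion {\rm(HZC1)} is true for every finite group and every prime~$\ell$.
\end{thm}

Berger and Kn\"orr \cite{BK} reduced (HZC1) to quasi-simple groups, and the
proof in \cite{KM} goes through the blocks of these groups. For groups of Lie
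type it builds on work of Brou\'e--Malle--Michel \cite{BMM}, Brou\'e--Michel
\cite{BM93}, Blau--Ellers \cite{BE}, Cabanes--Enguehard \cite{CE99} and
Enguehard \cite{En00,En08}. It determines the quasi-isolated blocks of the
exceptional groups at bad primes by decomposing Lusztig induction case by case,
and it compares defect groups across the Morita equivalences of
Bonnaf\'e--Rouquier \cite{BR}. That comparison can now be quoted from
Bonnaf\'e--Dat--Rouquier \cite{BDR}, but we know of no earlier proof which
avoids the determination of the blocks. The converse of (HZC1) has since been
established as well \cite{Ru,MNST}.

We also start from \cite{BK}, and so depend on the classification of finite
simple groups. However, we use neither $e$-Harish-Chandra theory, nor the
Mackey formula, nor any Morita equivalence, and no result of \cite{KM}. The
parametrisation of blocks, which is the other main theorem of \cite{KM}, is not
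needed and is not reproved here.

In the next three statements $\bG$ is a connected reductive group in
characteristic $p\ne\ell$ with a Steinberg endomorphism $F$. A subgroup of
$\bG$ is \emph{toral} if it lies in a torus of~$\bG$. The following result
makes no distinction between good and bad primes:

\begin{thm}[Toral Defect Groups]   \label{thm:toral}
 In an $\ell$-block of $\bG^F$ with toral defect groups, all irreducible
 characters have height zero.
\end{thm}

The idea is to take the component of a suitable Deligne--Lusztig character
$\RTG(\theta)$ in the block and to divide it by the greatest common divisor of
its multiplicities. The $\ell$-regular part of the result defines a unit in the
centre of the block. This forces every character of the block to occur in some
Deligne--Lusztig character for the same torus, and then one applies:

\begin{thm}[Degrees of Constituents]   \label{thm:degree}
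 If $\chi\in\Irr(\bG^F)$ is a constituent of $\RTG(\theta)$, then $\chi(1)$
 divides $|\bG^F:\bT^F|$.
\end{thm}

We show that, outside the Ree groups at $\ell=2$, abelian defect groups of the
simply connected groups are always toral. To prove this, and to deal with
defect groups that become abelian only modulo the centre, we use the following
(see Section~\ref{sec:def} for the correspondence):

\begin{thm}[Conjugacy of Defect Groups]   \label{thm:conj}
 Let $\bL\le\bG$ be an $F$-stable Levi subgroup and $s\in\bL^{*F}$ a semisimple
 $\ell'$-element with $C_{\bG^*}(s)\le\bL^*$. Then corresponding blocks in
 $\cE_\ell(\bL^F,s)$ and $\cE_\ell(\bG^F,s)$ have $\bG$-conjugate defect
 groups.
\end{thm}

Let us indicate what is owed to earlier work. Theorem~\ref{thm:conj} is known:
it implies \cite[Thm.~1.3]{KM} and follows from the much deeper
\cite[Thm.~7.7]{BDR}. Our short proof refines Brou\'e's divisibility argument
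for Lefschetz numbers \cite{Bro}. We claim no novelty for
Theorem~\ref{thm:degree}; it rests on Lusztig's classification of characters,
and for unipotent characters it is implicit in \cite{BMM}. Comparing a
Deligne--Lusztig character with its $\ell$-regular part is the method of
Geck--Hiss \cite{GH} and of a criterion of Cabanes (see
\cite[Prop.~3]{En00}), and reading off heights from central characters goes
back to Brauer \cite{Br68}. The facts on defect groups in
Section~\ref{sec:abelian} can be extracted from the known lists of blocks; we
prove them directly. The main new ingredients are
Propositions~\ref{prop:unit} and~\ref{prop:torus}.

Section~\ref{sec:back} contains the material that we quote on blocks and on
Deligne--Lusztig theory. Theorems~\ref{thm:toral} and~\ref{thm:degree} are
proved in Section~\ref{sec:toral}, and Theorem~\ref{thm:conj} in
Section~\ref{sec:def}. In Section~\ref{sec:abelian} we study defect groups that
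are abelian modulo the centre, and Section~\ref{sec:proof} completes the proof
of Theorem~\ref{thm:main}.

\section{Background results and methods} \label{sec:back}

We fix a prime $\ell$, with valuation $\nu$, and a sufficiently large
$\ell$-modular system with valuation ring $\cO$. All blocks are $\ell$-blocks.
The Sylow $\ell$-subgroup of a finite abelian group $A$ is written $A_\ell$.

\subsection{Blocks and heights}
Let $X$ be a finite group. For $\chi\in\Irr(X)$ let $\omega_\chi$ be its
central character and $\df(\chi)=\nu(|X|/\chi(1))$. If the block $B$ has a
defect group $D$ of order $\ell^a$, then $a$ is the maximum of $\df(\chi)$ on
$\Irr(B)$, and $\chi\in\Irr(B)$ has height $a-\df(\chi)$. All heights are zero
if $a\le2$ \cite{BF} or if $D$ is cyclic \cite{Da}. We write $B.f$ for the
component in $B$ of a class function $f$.

We use freely Brauer's three main theorems and the standard facts on blocks of
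normal subgroups, central quotients and direct products \cite[Ch.~5]{NT}. In
particular $O_\ell(X)\le D$, and for $N\unlhd X$ the group $D\cap N$ is a
defect group of a block of $N$ covered by $B$. Each $u\in D$ has an
$X$-conjugate $u'\in D$ such that $C_D(u')$ is a defect group of a block $b$ of
$C_X(u')$ with $b^X=B$; if $u\in Z(D)$ one can take $u'=u$ \cite{AB}.

Clearly (HZC1) passes to direct products and to quotients by normal
$\ell'$-subgroups. The following two steps are familiar from the reduction
theory of the conjecture.

\begin{lem}   \label{lem:closure}
 The group $X$ satisfies {\rm(HZC1)} in each of the following cases:
 \begin{enumerate}[\rm(a)]
  \item $X/Z$ satisfies {\rm(HZC1)} for some central $\ell$-subgroup $Z$;
  \item some $N\unlhd X$ with $X/N$ abelian satisfies {\rm(HZC1)}.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ lie in a block $B$ with abelian defect group $D$.

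For (a), the inertial quotient $E$ of $B$ controls fusion in $D$, and
$D=C_D(E)\times[D,E]$ with $Z\le C_D(E)$. So the linear character of $Z$ below
$\chi$ extends to an $E$-stable character $\lambda$ of $D$. The
Brou\'e--Puig construction \cite{BP} gives a character
$\lambda^{-1}*\chi\in\Irr(B)$ of degree $\chi(1)$ with $Z$ in its kernel, and
this has height zero.

For (b) we may assume that $|X:N|$ is prime. Let $\psi$ be a constituent of
$\chi|_N$. Then $\df(\chi)\ge\df(\psi)=\nu(|D\cap N|)$, which suffices if
$D\le N$. Otherwise $|X:N|=\ell$; choose $u\in D\setminus N$. As $u\in Z(D)$,
$\chi$ is non-zero on some element with $\ell$-part $u$ \cite[(4C)]{Br68}.
So $\chi$ is not induced from $N$, whence $\chi|_N=\psi$ and
$\df(\chi)=\df(\psi)+1=\nu(|D|)$.
\end{proof}

\subsection{Deligne--Lusztig characters and $\ell$-blocks}
Let $(\bG,F)$ be as in the introduction, with dual group $\bG^*$. Algebraic
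groups are denoted by bold letters and their groups of $F$-fixed points by the
corresponding ordinary letters. The letter $\bT$ stands for an $F$-stable
maximal torus, and $\Irr(T)_{\ell'}$ for the set of characters of $T$ of order
prime to $\ell$. We need three facts from \cite{DL} (see also
\cite[Ch.~12,~13]{DM}). First, if $g=sv$ is the Jordan decomposition of
$g\in G$ and $\bC=C_\bG^\circ(s)$, then
\begin{equation}   \label{eq:char}
 \RTG(\theta)(g)=\frac{1}{|C|}\sum_{x\in G,\ s\in{}^xT}
  {}^x\theta(s)\,Q_{{}^x\bT}^{\bC}(v),
\end{equation}
where the Green functions $Q$ take integer values. Secondly, with the usual
signs $\veps_\bG,\veps_\bT$, the regular character is
\begin{equation}   \label{eq:reg}
 \reg_G=\frac{\veps_\bG}{|G|_p}\sum_{\bT}\veps_\bT
  \sum_{\theta\in\Irr(T)}\RTG(\theta).
\end{equation}
Thirdly, if $\RTG(\theta)$ and $R_{\bT'}^\bG(\theta')$ have a common
constituent, then the two pairs are geometrically conjugate, so $\theta$ and
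$\theta'$ have the same order. Let $\cE(G,\ell')$ be the set of constituents of
the $\RTG(\theta)$ with $\theta\in\Irr(T)_{\ell'}$.

Let $u\in G$ be an $\ell$-element and $\bH=C_\bG^\circ(u)$. Then $C_G(u)/H$ is
an $\ell$-group, and $\bH=C_\bG(u)$ if $[\bG,\bG]$ is simply connected
\cite[14.16, 14.20]{MT}. So a block $b$ of $H$ is covered by a unique block of
$C_G(u)$, and we write $b^G$ for the block of $G$ which the latter induces.
Defect groups of $b$ lie in defect groups of $b^G$. For a class function $f$
on $G$ define $d^uf$ on $H$ by $(d^uf)(y)=f(uy)$ if $y$ is $\ell$-regular, and
$(d^uf)(y)=0$ otherwise. Brauer's second main theorem gives
\begin{equation}   \label{eq:second}
 b.d^uf=b.d^u(b^G.f).
\end{equation}
In particular $d^1$ commutes with the projections onto blocks.

Now let $\theta\in\Irr(T)_{\ell'}$ and view $\Irr(T_\ell)$ as a subgroup of
$\Irr(T)$. By \eqref{eq:char},
\begin{equation}   \label{eq:d1}
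 |T|_\ell\; d^1\RTG(\theta)=\sum_{\eta\in\Irr(T_\ell)}\RTG(\theta\eta).
\end{equation}
Only the summand with $\eta=1$ has constituents in $\cE(G,\ell')$, so
\begin{equation}   \label{eq:proj}
 \langle\chi,d^1\RTG(\theta)\rangle
  =|T|_\ell^{-1}\langle\chi,\RTG(\theta)\rangle
  \qquad\text{for }\chi\in\cE(G,\ell').
\end{equation}
By \eqref{eq:reg} and \eqref{eq:d1}, every block contains a character from
$\cE(G,\ell')$. The next lemma is a weak form of Cabanes' criterion.

\begin{lem}   \label{lem:cabanes}
 Let $B$ be a block of $G$ and $\theta\in\Irr(T)_{\ell'}$. If
 $B.\RTG(\theta)\ne0$, then $T_\ell$ lies in a defect group of $B$.
\end{lem}

\begin{proof}
This is clear if $T_\ell$ is central in $\bG$. Otherwise choose a non-central
$u\in T_\ell$, set $\bH=C_\bG^\circ(u)$, and let $\chi\in\Irr(B)$ occur in
$\RTG(\theta)$. We have ${}^*\RTH(d^u\chi)=d^u({}^*\RTG(\chi))$ by
\cite[Thm.~21.4]{CE}, and all constituents of ${}^*\RTG(\chi)$ lie in
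$\Irr(T)_{\ell'}$. Hence
$$\langle d^u\chi,\RTH(\theta)\rangle
  =|T|_\ell^{-1}\langle\chi,\RTG(\theta)\rangle\ne0.$$
By \eqref{eq:second} there is a block $b$ of $H$ with $b^G=B$ and
$b.\RTH(\theta)\ne0$. Now use induction on $\dim\bG$.
\end{proof}

\subsection{Lusztig series}
For a semisimple element $s\in G^*$ let $\cE(G,s)$ be its rational Lusztig
series. If $\bC=C_{\bG^*}(s)$ is connected, as it is when $Z(\bG)$ is
connected, then Lusztig's Jordan decomposition \cite[Thm.~13.23]{DM} is a
bijection $\chi\mapsto\rho$ from $\cE(G,s)$ to the unipotent characters of $C$
such that
\begin{equation}   \label{eq:jordan}
 \chi(1)=|G^*:C|_{p'}\,\rho(1),\qquad
 \langle\chi,\RTG(\theta)\rangle=\pm\langle\rho,R_{\bT^*}^\bC(1)\rangle
\end{equation}
whenever $(\bT,\theta)$ is dual to $(\bT^*,s)$.

For an $\ell'$-element $s$, let $\cE_\ell(G,s)$ be the union of the series
whose label has $\ell'$-part $s$. By Brou\'e--Michel
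\cite[Thms.~2.2,~3.2]{BM89} this is a union of blocks. Moreover, calling the
blocks in $\cE_\ell(G,1)$ \emph{unipotent}, a block $b$ of
$C_\bG^\circ(u)^F$ is unipotent whenever $b^G$ is.

\section{Blocks with toral defect groups} \label{sec:toral}

\subsection{Degrees of constituents}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
First let $\chi$ be unipotent, so that $\theta=1$. Choose $\delta\ge1$ such
that $F^\delta$ acts on the character group of $\bT$ as an integer $q_0>1$,
and set $F_k=F^{1+k\delta}$ for $k\ge0$. Then $|\bT^{F_k}|=\pm t(q_0^k)$, where
$t(y)=\det(1-yF)\in\ZZ[y]$ has constant term~$1$. Lusztig's classification of
unipotent characters is independent of the field of definition (see
\cite[Ch.~4]{Lu} or \cite[\S4.5]{GM}). It provides unipotent characters
$\chi_k$ of $\bG^{F_k}$, with $\chi_0=\chi$, which all have the same
multiplicity $m\ne0$ in $\RTG(1)$, and a polynomial $f\in\ZZ[y]$ with
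$$|\bG^{F_k}|/\chi_k(1)=f(q_0^k)\qquad\text{for all }k\ge0.$$
(The coefficients are integral because a unipotent degree polynomial is a monic
divisor of the order polynomial, divided by a constant $n_\chi$. This constant
is an integer, or an integer times $\sqrt p$ in the Suzuki and Ree cases.)

Extend the Green function $Q_\bT^\bG$ of $\bG^{F_k}$ by zero. By
\eqref{eq:char} it equals $|\bT^{F_k}|^{-1}\sum_{\theta'}\RTG(\theta')$. So the
central character of $\chi_k$ takes the value $\pm mf(q_0^k)/t(q_0^k)$ on
$\sum_vQ_\bT^\bG(v^{-1})v$, and this value is an integer. A rational function
over $\QQ$ with integer values at infinitely many integers is a polynomial.
Hence $t$ divides $f$ in $\QQ[y]$, and by Gauss's lemma in $\ZZ[y]$. Taking
$y=1$ shows that $\chi(1)$ divides $|G:T|$.

In general choose a regular embedding $\bG\le\tilde\bG$ \cite[\S1.7]{GM}, and
set $\tilde\bT=\bT Z(\tilde\bG)$. Then $|\tilde G:\tilde T|=|G:T|$, and
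$\RTG(\theta)$ is the restriction of some
$R_{\tilde\bT}^{\tilde\bG}(\tilde\theta)$. So $\chi(1)$ divides the degree of a
constituent of the latter, and we may assume that $Z(\bG)$ is connected. Then
\eqref{eq:jordan} and the unipotent case show that $\chi(1)$ divides
$|G^*:C|\,|C:T^*|=|G:T|$.
\end{proof}

\subsection{A criterion for height zero}

\begin{prop}   \label{prop:unit}
 Let $B$ be a block of $G$ with defect groups of order $\ell^a$. Suppose that
 $B.\RTG(\theta)\ne0$ for some $\theta\in\Irr(T)_{\ell'}$, where
 $|T|_\ell=\ell^a$. Then all characters in $\Irr(B)$ have height zero.
\end{prop}

\begin{proof}
Let $m$ be the greatest common divisor of the multiplicities of the irreducible
characters in $B.\RTG(\theta)$. Then $\Gamma=m^{-1}B.\RTG(\theta)$ is a virtual
character, so
$$z=\sum_{g\in G}(d^1\Gamma)(g^{-1})\,g$$
lies in $Z(\cO G)$. For $\chi\in\Irr(B)$, formula \eqref{eq:d1} gives
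\begin{equation}   \label{eq:omega}
 \omega_\chi(z)=\frac{|G|}{\chi(1)}\langle\chi,d^1\Gamma\rangle
  =\frac{|G|}{\chi(1)\,\ell^a\,m}
   \sum_{\eta\in\Irr(T_\ell)}\langle\chi,\RTG(\theta\eta)\rangle.
\end{equation}
By the choice of $m$, some constituent $\chi_0$ of $\Gamma$ has multiplicity
prime to $\ell$. As $\chi_0\in\cE(G,\ell')$, we obtain from \eqref{eq:proj}
that
$$\omega_{\chi_0}(z)=\frac{|G|}{\chi_0(1)\,\ell^a}\langle\chi_0,\Gamma\rangle.$$
This element of $\cO$ has valuation $\df(\chi_0)-a\le0$, so it is a unit.

The central characters in $B$ agree modulo the maximal ideal of $\cO$. Thus
$\omega_\chi(z)\ne0$ for every $\chi\in\Irr(B)$, and by \eqref{eq:omega} every
such $\chi$ occurs in some $\RTG(\theta\eta)$. Now Theorem~\ref{thm:degree}
yields $\df(\chi)\ge\nu(|T|)=a$.
\end{proof}

\subsection{Existence of the torus}
Theorem~\ref{thm:toral} follows from Proposition~\ref{prop:unit} and the next
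result. Summing over all tori of the right size prevents cancellation in the
inductive step.

\begin{prop}   \label{prop:torus}
 Let $B$ be a block of $G$ with a toral defect group $D$ of order $\ell^a$, and
 set
 $$\Xi_\bG=\frac{1}{|G|}\sum_{\bT:\ |T|_\ell=\ell^a}\veps_\bT
   \sum_{\theta\in\Irr(T)_{\ell'}}\RTG(\theta).$$
 Then $B.\Xi_\bG\ne0$.
\end{prop}

\begin{proof}
Suppose first that $D\le Z(\bG)$. Then $|T|_\ell\ge\ell^a$ for all $\bT$, and
by Lemma~\ref{lem:cabanes} the tori with $|T|_\ell>\ell^a$ contribute nothing
to $B$. So \eqref{eq:reg} and \eqref{eq:d1} show that $B.\reg_G$ is a scalar
multiple of $d^1(B.\Xi_\bG)$, and hence $B.\Xi_\bG\ne0$.

Otherwise choose $u\in D\setminus Z(\bG)$ and set $\bH=C_\bG^\circ(u)$. A torus
containing $D$ lies in $\bH$, so $D$ is a toral subgroup of $\bH$, and it is a
defect group of a block $b$ of $H$ with $b^G=B$. By induction on the dimension,
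$b.\Xi_\bH\ne0$. If $\psi$ is a constituent of $b.\Xi_\bH$, then
$\langle\psi,d^1\Xi_\bH\rangle=\ell^{-a}\langle\psi,\Xi_\bH\rangle\ne0$ by
\eqref{eq:proj}. In view of \eqref{eq:second} it now suffices to show that
$$d^u\Xi_\bG=d^1\Xi_\bH.$$

Let $y\in H$ be $\ell$-regular, with semisimple part $t$. If $ut\in T$, then
the sum of $\theta(ut)$ over $\theta\in\Irr(T)_{\ell'}$ is $|T|_{\ell'}$ for
$t=1$ and zero otherwise. The set of tori in the definition of $\Xi_\bG$ is
stable under $G$, and the maximal tori containing $u$ are those of $\bH$. So by
\eqref{eq:char}, $\Xi_\bG(uy)$ vanishes unless $y$ is unipotent, and then
$$\Xi_\bG(uy)=\frac{1}{|H|}\sum_{\bT\le\bH:\ |T|_\ell=\ell^a}
  \veps_\bT\,|T|_{\ell'}\,Q_\bT^\bH(y).$$
The same calculation with $(\bH,1)$ in place of $(\bG,u)$ gives the same value
for $\Xi_\bH(y)$.
\end{proof}

\section{Defect groups and Lusztig induction} \label{sec:def}

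Let $\bL$ and $s$ be as in Theorem~\ref{thm:conj}. By results of Lusztig
\cite[Thm.~13.25]{DM} and Brou\'e \cite[Thm.~2.3]{Bro}, the map
$\psi\mapsto\chi=\veps_\bG\veps_\bL\RLG(\psi)$ is a bijection
$\cE_\ell(L,s)\to\cE_\ell(G,s)$ which sends blocks to blocks. Since
$\chi(1)=|G:L|_{p'}\psi(1)$, we have $\df(\chi)=\df(\psi)$. So the bijection
preserves heights, and corresponding blocks have defect groups of the same
order. The characters $\psi$ and $\chi$ lie over the same character of $Z(G)$.

Let $\bV$ be the unipotent radical of a parabolic subgroup with Levi complement
$\bL$, and
$$\bY=\{y\bV\in\bG/\bV\mid y^{-1}F(y)\in\bV F(\bV)\}.$$
For $(g,x)\in G\times L$ let $\mu(g,x)$ be the Lefschetz number of
$y\bV\mapsto gyx^{-1}\bV$ on the $\ell$-adic cohomology of $\bY$ with compact
support. By definition
$$\RLG(f)(g)=|L|^{-1}\sum_{x\in L}\mu(g,x)f(x).$$

\begin{lem}   \label{lem:lefschetz}
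 Let $P\le G\times L$ centralise $\gamma=(g,x)$. If all orbits of $P$ on $\bY$
 have length divisible by $\ell^k$, then $\ell^k$ divides $\mu(g,x)$.
\end{lem}

\begin{proof}
Let $F'$ be a power of $F$ which is a Frobenius map and stabilises $\bV$. By
the trace formula, the Lefschetz number of $F'^n\gamma$, for $n\ge1$, is the
number of its fixed points on $\bY$ (see \cite[\S3]{DL}). These form a union of
$P$-orbits, so their number is divisible by $\ell^k$. As $F'$ acts invertibly
on the finitely generated $\ZZ_\ell$-modules $H_c^i(\bY,\ZZ_\ell)$, the
operators $F'^{n!}$ converge to the identity. Pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $c$ and $B$ be corresponding blocks of $L$ and $G$, with defect groups $E$
and $D$. Write their block idempotents as $\sum_xf_c(x)x^{-1}$ and
$\sum_gf_B(g)g^{-1}$. Then $f_c=|L|^{-1}\sum_{\psi\in\Irr(c)}\psi(1)\psi$, and
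similarly for $f_B$, so the degree formula gives
$$f_B=\pm|G:L|_p^{-1}\,\RLG(f_c).$$
The idempotent of $c$ lies in $\Tr_E^L((\cO L)^E)$. It is therefore an
$\cO$-linear combination of the elements $\Tr_{C_E(x)}^L(x^{-1})$ with
$x\in L$. Consequently $f_B(g)$ is an $\cO$-linear combination of the numbers
$\mu(g,x)/|C_E(x)|$.

The idempotent of $B$ has non-zero image under the Brauer homomorphism at $D$,
so $f_B(g)$ is a unit for some $g\in C_G(D)$. Hence there is $x\in L$ such that
$\ell\,|C_E(x)|$ does not divide $\mu(g,x)$. By Lemma~\ref{lem:lefschetz}, the
$\ell$-group $D\times C_E(x)$ has an orbit on $\bY$ of length at most
$|C_E(x)|$. The stabiliser of a point $y\bV$ in this orbit has order at least
$|D|$. As $L$ acts freely on $\bY$, this stabiliser projects injectively to
$D$, and hence onto $D$. This means that $y^{-1}Dy\le E\bV$. So $y^{-1}Dy$ lies
in a finite group $E\bV^{F^n}$, in which $E$ is a Sylow $\ell$-subgroup. Since
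$|D|=|E|$, the result follows.
\end{proof}

\section{Defect groups that are abelian modulo the centre} \label{sec:abelian}

In this section $F$ is a Frobenius map for a field with $q$ elements. A sign
$\eps=-1$ indicates a twisted group, so $\SL_m^{-1}(q)$ is the special unitary
group. We set $\bar\ell=\ell$ for odd $\ell$ and $\bar\ell=4$ for $\ell=2$.

\subsection{Classical groups}

\begin{defn}
 We call $\bG$ \emph{$\ell$-classical} if every $F$-orbit of simple components
 has rational type $A_{m-1}^\eps(q^r)$ with $\ell\mid q^r-\eps$ or, when
 $\ell=2$, any classical type other than ${}^3\!D_4$.
\end{defn}

This property is inherited by $F$-stable Levi subgroups. By Cabanes--Enguehard,
the only unipotent block of an $\ell$-classical group is the principal block
(see \cite[Thm.~21.14]{CE} for $\ell=2$ and \cite[Prop.~3.3]{CE94} for odd
$\ell$).

\begin{lem}   \label{lem:classical}
 Let $D$ be a defect group of a block $B$ of $G$.
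 \begin{enumerate}[\rm(a)]
  \item If $B$ is unipotent and $C_\bG(u)$ is connected and $\ell$-classical
   for some $u\in D$, then $B$ is the principal block.
  \item If $\bG$ is $\ell$-classical, then $D$ is $\bG$-conjugate to a Sylow
   $\ell$-subgroup of $L$, for some $F$-stable Levi subgroup $\bL$.
  \item If $\bG$ is $\ell$-classical and $D$ is abelian, then $D$ is toral.
 \end{enumerate}
\end{lem}

\begin{proof}
In (a), a block $b$ of $C_G(u)$ with $b^G=B$ is unipotent, hence principal, and
Brauer's third main theorem applies.

For (b) we may pass to a regular embedding and intersect with $\bG$ afterwards,
so assume that $Z(\bG)$ is connected. Let $B$ lie in $\cE_\ell(G,s)$. The order
of $s$ is not divisible by any bad prime, so $C_{\bG^*}(s)$ is a Levi subgroup
$\bL^*$ \cite[Prop.~13.16]{CE}. As $s$ is central in $\bL^*$, the set
$\cE_\ell(L,s)$ arises from $\cE_\ell(L,1)$ by multiplication with a linear
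character. So it is a single block of full defect, and Theorem~\ref{thm:conj}
gives the claim.

For (c) we may assume that $D$ is a Sylow $\ell$-subgroup of $L$. If all
components of $\bL$ have type $A_{m-1}$ with $m<\ell$, then the order formula
shows that some maximal torus has index prime to $\ell$ in $L$, and $D$ is
toral. Otherwise $\bL$ contains an $F$-stable semisimple subgroup $\bM$, with
$r$ simple factors permuted cyclically by $F$, of rational type
$A_{\ell-1}^\eps(q^r)$ where $q^r\equiv\eps\pmod{\bar\ell}$. (For $\ell=2$ use
long root subgroups; both signs describe the same type.) We show that $M$ has
non-abelian Sylow $\ell$-subgroups, whatever its isogeny type.

Let $\bS\le\bM$ be an $F$-stable maximal torus on which $F^r$ acts as the
$\eps q^r$th power map, and let $w\in N_M(\bS)$ be an $\ell$-element inducing
an $\ell$-cycle in each factor. We have $S_\ell\cong\Lambda/(F-1)\Lambda$,
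where $\Lambda$ is the cocharacter group of $\bS$ tensored with $\ZZ_\ell$. If
$w$ centralised $S_\ell$, then $(w-1)(F-1)^{-1}$ would preserve $\Lambda$ and
so have integral eigenvalues. Its eigenvalues include
$(\omega-1)/(\zeta q-1)$, for $\omega$ a primitive $\ell$th root of unity and
any $\zeta$ with $\zeta^r=\eps$. We may take for $\zeta$ the root of unity in
$\ZZ_\ell$ with $\zeta q\equiv1\pmod{\bar\ell}$. Then
$\nu(\omega-1)=1/(\ell-1)<\nu(\bar\ell)\le\nu(\zeta q-1)$, a contradiction.
\end{proof}

\subsection{Abelian defect groups are toral}

\begin{prop}   \label{prop:abtoral}
 Let $\bG$ be an $F$-stable connected reductive subgroup of maximal rank in a
 simple simply connected group. Then every abelian defect group $D$ of a block
 of $G$ is toral.
\end{prop}

\begin{proof}
Let $\pi:\hat\bG\to[\bG,\bG]$ be the simply connected covering. Then
$G_0=\pi(\hat G)$ is normal in $G$, and $G=G_0T$ for every $\bT$
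\cite[1.23]{DL}. The group $D_0=D\cap G_0$ is a defect group in $G_0$, so the
Sylow $\ell$-subgroup $\hat D$ of its preimage in $\hat G$ is a defect group in
$\hat G$. We claim that $\hat D$ is abelian.

Write $\hat\bG=\prod_i\hat\bK_i$ according to the $F$-orbits of simple
components, and set $\bK_i=\pi(\hat\bK_i)$. Then $\hat D$ is the direct product
of the groups $\hat D_i=\hat D\cap\hat K_i$. If $\pi$ is injective on
$\hat D_i$, then $\hat D_i$ is abelian. If not, then $\ell$ divides
$|Z(\hat\bK_i)^F|$ and $\bK_i$ is not simply connected. A component of type
$E_6$ or $E_7$ occurs at most once, and is the derived subgroup of a Levi
subgroup of the ambient group, hence simply connected. So $\bK_i$ is
$\ell$-classical. By Lemma~\ref{lem:classical}(c) the defect group $D\cap K_i$
is toral in $\bK_i$. Thus $\hat D_i$ lies in the preimage of a maximal torus of
$\bK_i$, which is a torus. This proves the claim.

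We may assume that $D\not\le Z(\bG)$. Choose $u\in D\setminus Z(\bG)$, taking
$u\in D_0$ if possible, and set $\bH=C_\bG^\circ(u)$. Then $D_0\le\bH$, because
either $D_0$ is central, or $u\in\pi(\hat D)$ and centralisers of semisimple
elements of $\hat\bG$ are connected. Now $D\cap H$ is a defect group of a block
of $H$, so by Lemma~\ref{lem:cabanes} it contains $T_\ell$ for some
$\bT\le\bH$. As $T_\ell$ covers the Sylow $\ell$-subgroup of $G/G_0$, we get
$D=D_0T_\ell\le H$. By induction on the dimension, $D$ is toral in $\bH$.
\end{proof}

\subsection{Central quotients}
A semisimple element of $\bG^*$ is \emph{quasi-isolated} if no proper Levi
subgroup contains its centraliser.

\begin{prop}   \label{prop:small}
 Let $\bG$ be simple and simply connected, and $Z=Z(G)_\ell$. Let $B$ be a
 block in $\cE_\ell(G,s)$ with a defect group $D$ such that $1\ne[D,D]\le Z$.
 If $\bG$ has type $A$, or if $s$ is quasi-isolated, then $|D/Z|\le\ell^2$.
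\end{prop}

\begin{proof}
Since $Z\ne1$, either $G=\SL_n^\eps(q)$ with $\ell\mid q-\eps$, or $\ell=2$ and
$\bG$ has type $B$, $C$, $D$ or $E_7$ (with $G\ne{}^3\!D_4(q)$), or $\ell=3$
and $G=E_6^\eps(q)$ with $3\mid q-\eps$. We shall use the following
observation. If $\ell\mid q^r-\eps$, then the centre of $\SL_\ell^\eps(q^r)$
lies in the derived subgroup of a Sylow $\ell$-subgroup, since the latter
contains a non-abelian subgroup of order $\ell^3$ that acts irreducibly.

Let $G=\SL_n^\eps(q)$. By Lemma~\ref{lem:classical}(b) we may take $D$ to be a
Sylow $\ell$-subgroup of $L$. As $D$ is not toral, $[\bL,\bL]^F$ has a factor
$\SL_m^{\eps^r}(q^r)$ with $m\ge\ell$, and this contains
$M=\SL_\ell^{\eps^r}(q^r)$. By the observation $Z(M)$ consists of scalar
matrices of $G$. This forces $n=\ell r$, so
$|L|=|M|(q^r-\eps^r)/(q-\eps)$. Take $\bS$ and $w$ as in the proof of
Lemma~\ref{lem:classical}(c). Then $C_{S_\ell}(w)=Z(M)$ and
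$[S_\ell,w]\le Z(M)$, so $|M|_\ell=\ell\,|S_\ell|\le\ell^3$. This implies
$\ell\nmid r$, and hence $|D|=|M|_\ell\le\ell^3$.

In all other types $G$ has a subgroup $\SL_\ell^\eps(q)$, corresponding to a
long root or to a subsystem of type $A_2$, whose centre is not central in $G$.
So $B$ is not the principal block. In types $B$, $C$ and $D$ the only
quasi-isolated element of odd order is $s=1$ \cite{Bo}, and the only unipotent
block is principal. So these types do not occur.

There remain $E_6$ and $E_7$. Suppose first that $s\ne1$. By \cite{Bo}, $s$ has
order~$2$ and connected centraliser of type $A_5+A_1$ in the first case, and
order~$3$ and connected centraliser of type $A_5+A_2$ in the second. In both
cases let $q\equiv\eps\pmod3$, and let $\bT$ be a maximal torus on which $F$
acts as the $\eps q$th power map. All elements of order $2$ or $3$ in $\bT$ and
$\bT^*$ are $F$-fixed, so by the Lang--Steinberg theorem we may assume that
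$s\in T^*$. The components of $\bC=C_{\bG^*}(s)$ then have rational type
$A^\eps(q)$, and so every unipotent character of $C$ occurs in
$R_{\bT^*}^\bC(1)$ (see \cite[\S15.4]{DM}). Since $B$ meets $\cE(G,s)$, it
follows from \eqref{eq:jordan} and Lemma~\ref{lem:cabanes} that, after
conjugation, $T_\ell\le D$.

Let $\Omega=\{t\in\bT\mid t^\ell=1\}$, so $Z\le\Omega\le D$. No root is trivial
on $\Omega$, whence $C_\bG^\circ(\Omega)=\bT$. As $[D,\Omega]\le Z$, the group
$D$ normalises $\bT$ and acts trivially on $\Omega/Z$. The Weyl group acts on
$\Omega/Z$ faithfully in type $E_6$, and with kernel $\{\pm1\}$ in type $E_7$.
Since $D\ne T_\ell$, we are in type $E_7$ and $D=T_2\langle x\rangle$, where
$x$ inverts $\bT$. But then the squares in the homocyclic group $T_2$ of
rank~$7$ lie in $Z$. So $T_2$ is elementary abelian and $D$ is abelian, a
contradiction.

Thus $B$ is unipotent. In type $E_7$, non-central involutions have centraliser
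of type $D_6+A_1$ \cite[\S4.3]{GLS}. By Lemma~\ref{lem:classical}(a), $D$
contains no such involution. So $D$ is a generalised quaternion group, of
order~$8$ since $D/Z$ is abelian.

In type $E_6$, the non-cyclic group $D$ contains an element $u\notin Z$ of
order~$3$. Set $\bH=C_\bG(u)$. We may assume that $C_D(u)$ is a defect group of
a block $b$ of $H$ with $b^G=B$. By the Lang--Steinberg theorem we may also
assume that $\bH$ contains a torus $\bT$ as above. The root system of $\bH$ is
$A_5$, $A_2^3$ or $D_4$ \cite[\S4.7]{GLS}, and the first two are excluded by
Lemma~\ref{lem:classical}(a). So $\bH$ is a Levi subgroup of type $D_4$, and
$b$ is unipotent and not principal. For $v\in[\bH,\bH]^F$ of order~$3$, the
group $C_\bH(v)$ is connected, has only components of type $A$, and contains an
$H$-conjugate of $\bT$. So it is $3$-classical, and
Lemma~\ref{lem:classical}(a) applied to $b$ gives $C_D(u)\cap[\bH,\bH]^F=1$.

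Let $\bS=Z^\circ(\bH)$, a torus of dimension~$2$. Since $S_3\le C_D(u)$ and
$|H:[\bH,\bH]^F|=|S|$, we obtain $C_D(u)=S_3$. The $D$-conjugates of $u$ lie in
$uZ$ and $D$ is non-abelian, so $|D:S_3|=3$. An element $x\in D\setminus S_3$
normalises $C_\bG(S_3)=\bH$ and induces an automorphism of order~$3$ on $\bS$.
Such an automorphism has exactly three fixed points. Thus
$|S_3|=|C_{S_3}(x)|\,|[S_3,x]|\le9$, and $|D/Z|\le9$.
\end{proof}

\section{Brauer's height zero conjecture} \label{sec:proof}

\subsection{Groups of Lie type}

\begin{thm}   \label{thm:lie}
 Let $\bG$ be simple and simply connected in characteristic $p\ne\ell$, with a
 Steinberg endomorphism $F$, and let $Z=Z(G)_\ell$. Then $G/Z$ satisfies
 {\rm(HZC1)}.
\end{thm}

\begin{proof}
Let $B$ be a block in $\cE_\ell(G,s)$ with a defect group $D$ such that $D/Z$
is abelian. We must show that the characters in $\Irr(B)$ which are trivial on
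$Z$ have height zero.

Suppose that $G$ is a Suzuki or Ree group, so $Z=1$. If $\ell$ is odd, then $D$
has at most two generators \cite[\S4.10]{GLS}. It is therefore toral, as
centralisers of semisimple elements of $\bG$ are connected, and
Theorem~\ref{thm:toral} applies. If $\ell=2$, then $G={}^2G_2(3^{2n+1})$. Here
only the principal block has defect greater than~$2$, and its characters have
odd degree \cite{Wa}.

So let $F$ be a Frobenius map. If $D$ is abelian, the claim follows from
Proposition~\ref{prop:abtoral} and Theorem~\ref{thm:toral}. If $D$ is
non-abelian and $s$ is quasi-isolated, then $|D/Z|\le\ell^2$ by
Proposition~\ref{prop:small}, and we are done again.

Otherwise $C_{\bG^*}(s)\le\bL^*$ for a proper $F$-stable Levi subgroup $\bL$.
By Theorem~\ref{thm:conj}, the block of $L$ corresponding to $B$ has defect
groups that are abelian modulo $Z$. So it suffices to prove (HZC1) for $L/Z$.
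Now $K=[\bL,\bL]^F$ is a direct product of groups as in the theorem, of smaller
dimension. By induction $K/Z(K)_\ell$ satisfies (HZC1). By
Lemma~\ref{lem:closure}(a) so does $KZ/Z$, and by Lemma~\ref{lem:closure}(b) so
does $L/Z$.
\end{proof}

In the defining characteristic we use the theorem of Humphreys \cite{Hu}: every
block of a quasi-simple quotient of $G$ has either full defect or defect zero.
The Sylow $p$-subgroups are abelian only for $\SL_2(q)$ and its quotient, and
there all character degrees other than $q$ are prime to $p$. So (HZC1) holds in
this case as well.

\subsection{Groups not of Lie type and exceptional covers}
Here $S$ is a quasi-simple group whose centre has order prime to $\ell$, and
$X=S/Z(S)$. We use the notation of \cite{Atl}.

\begin{prop}   \label{prop:spor}
 If $X$ is alternating or sporadic, then $S$ satisfies {\rm(HZC1)}.
\end{prop}

\begin{proof}
For $\fA_n$ and $2.\fA_n$ with $\ell$ odd this is a theorem of Olsson
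\cite{Ol}. The defect groups of the $2$-blocks of $\fA_n$ are Sylow
$2$-subgroups of groups $\fA_{2w}$, so the abelian ones have order at most~$4$.
In the remaining covers of $\fA_6$ and $\fA_7$, a Sylow $\ell$-subgroup has
order at most $\ell^2$ or is dihedral of order~$8$.

Apart from principal $2$-blocks, the blocks of the covers of sporadic groups
with non-cyclic abelian defect groups are listed by Noeske \cite{No} (see also
Landrock \cite{La} for $\ell=2$). They have defect~$2$, except for one
$2$-block of $Co_3$ and the principal $3$-block of $ON$. The only sporadic
group with abelian Sylow $2$-subgroups is $J_1$. In these three blocks the
character degrees have constant $\ell$-part, namely $2^7$, $1$ and $1$
respectively \cite{Atl}.
\end{proof}

\begin{prop}   \label{prop:exc}
 If $S$ is an exceptional cover of a simple group of Lie type, or is the Tits
 group ${}^2F_4(2)'$, then $S$ satisfies {\rm(HZC1)}.
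\end{prop}

\begin{proof}
We show that an abelian defect group $D$ has order at most $\ell^2$. This is
clear if the Sylow $\ell$-subgroups have order at most $\ell^2$, or are
non-abelian of order $\ell^3$. An exceptional cover has centre of order
divisible by the defining characteristic, which therefore differs from $\ell$.
By \cite[Table~6.1.3]{GLS} this leaves the pairs $(\ell,X)$ in
Table~\ref{tab:exc}, all with non-abelian Sylow $\ell$-subgroups, and
$2.U_4(2)\cong\operatorname{Sp}_4(3)$ with $\ell=3$, to which Humphreys'
theorem applies.

\begin{table}[htbp]
\caption{Abelian defect groups in exceptional covers}   \label{tab:exc}
\[\begin{array}{|c|l|l|c|}
\hline
 \ell& X& C_X(R)& |D|\le\\
\hline\hline
 2& U_4(3),\ G_2(3),\ {}^2F_4(2)'& \text{none}& 1\\
  & O_7(3)& 2.U_4(3).2,\quad 2^2\times U_4(2)& 4\\
\hline
 3& S_6(2)& 3\times\fS_6& 3\\
  & U_6(2),\ O_8^+(2)& 3\times U_4(2)& 3\\
  & F_4(2)& 3\times S_6(2)& 9\\
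  & {}^2\!E_6(2)& 3\times U_6(2),\quad (3\times O_8^+(2)).3& 9\\
\hline
\end{array}\]
\end{table}

Call an abelian subgroup of a finite group $Y$ \emph{admissible} if it is the
image of a defect group in a central extension of $Y$ by an $\ell'$-group.
Admissibility passes to intersections with normal subgroups. By Brauer's first
main theorem, a self-centralising admissible subgroup is a Sylow subgroup.

View $D$ as an admissible subgroup of $X$. Let $u\in D$ have order $\ell$ and
set $R=O_\ell(C_X(u))$. Then $R\le D\le C_X(R)$, and $D/R$ is admissible in
$C_X(R)/R$. If $C_X(R)\le R$, then $D$ is self-centralising, which is
impossible. The third column of the table lists $C_X(R)$ for all other elements
$u$ of order $\ell$ (see \cite{Atl} and \cite[\S\S4.5,~4.7]{GLS}).

The bounds now follow line by line. By Humphreys' theorem,
$U_4(2)\cong S_4(3)$ has no non-trivial admissible subgroup for $\ell=2$ or
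$\ell=3$. A non-trivial admissible $3$-subgroup of $\fS_6$ is a
self-centralising Sylow subgroup, and would give $C_X(D)=D$. In the last line,
the outer automorphism of order~$3$ of $O_8^+(2)$ permutes cyclically the three
classes of elements with centraliser $3\times U_4(2)$. So it centralises no
non-trivial admissible subgroup of $O_8^+(2)$, and $|D/R|\le3$. All other
entries follow from earlier lines.
\end{proof}

\subsection{Proof of (HZC1)}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the theorem of Berger and Kn\"orr \cite{BK}, (HZC1) holds for all finite
groups once it holds for all quasi-simple groups $S$. By
Lemma~\ref{lem:closure}(a) we may assume that $Z(S)$ has order prime to $\ell$.
By the classification of finite simple groups, either $S$ is covered by
Proposition~\ref{prop:spor} or~\ref{prop:exc}, or it is a central quotient of
$G=\bG^F$ for a simple simply connected group $\bG$ in some characteristic $p$.
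The case $p=\ell$ was settled after Theorem~\ref{thm:lie}. If $p\ne\ell$, then
$S$ is a quotient of $G/Z(G)_\ell$ by a central $\ell'$-subgroup, and
Theorem~\ref{thm:lie} completes the proof.
\end{proof}

\end{document}
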